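\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ol}{\overline}
\let\Re\undefined
\DeclareMathOperator{\Re}{Re}

\begin{document}

\title{The Crouzeix constant of a regular polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega_n$ be a regular $n$-gon and let $A$ be a Hilbert-space operator
with numerical range in $\ol\Omega_n$. We prove that, for all sufficiently large $n$,
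\[
\|p(A)\|\le \frac{\Gamma(1/n)^2}{n\,\Gamma(2/n)}\,\sup_{\Omega_n}\|p\|
\]
for every matrix-valued polynomial $p$. The constant is sharp, even for scalar
polynomials, and we find all matrices that attain the complete bound.
These appear to be the first bounded convex domains whose Crouzeix constant
is known exactly and is different from $2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

This article determines the best constant in Crouzeix's inequality for regular
polygons with many sides. Given a convex domain $\Omega\subsetneq\CC$, its
\emph{Crouzeix constant} $C(\Omega)$ is the least $C$ such that
\[
\|p(A)\|\le C\sup_\Omega|p|
\]
for all square matrices $A$ with numerical range $W(A)\subset\ol\Omega$ and all
rational functions $p$ bounded on $\Omega$. Allowing matrix-valued $p$ of every
size gives the \emph{complete} constant $C_{cb}(\Omega)$. For bounded $\Omega$ it
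suffices to consider polynomials, and the same constants then serve for all
Hilbert-space operators (see \cite{Cr07}).

The problem of finding these constants goes back to \cite{DD99,BCD06} and is
surveyed in \cite{Cr16}. Crouzeix \cite{Cr04} conjectured that $C(\Omega)\le2$
always. Crouzeix and Palencia \cite{CP17} obtained the bound $1+\sqrt2$, and
Clou\^atre, Ostermann and Ransford \cite{COR} recast their argument in terms of a
homomorphism $\theta$ of a uniform algebra and a unital antilinear contraction
$\alpha$ for which $f\mapsto\frac12(\theta(f)+\theta(\alpha(f))^*)$ is contractive.
Crouzeix's conjecture has now been proved by Jin \cite{Jin} and by Lorist and
Schwenninger \cite{LS}, its abstract form in \cite{BOV,ACV}, and the inequality
$C_{cb}(\Omega)\le2$ in \cite{OAI}.

These results identify the largest of the constants, but few individual values
are known. A half-plane has constant $1$, and a disk has constant $2$
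\cite{OA75,BCD06}. Putinar and Tsikalas \cite{PT} recently found the value $2$ for a
strip and $\sqrt2$ for a quadrant. We know of no bounded domain for which a value
other than $2$ has been established.

Let $\Omega_n$ be the open regular $n$-gon whose sides touch the unit circle at
the $n$-th roots of unity, and set
\[
\kappa_n:=2\int_0^1\frac{dt}{(1+t^n)^{2/n}}
=\frac{\Gamma(1/n)^2}{n\,\Gamma(2/n)}
=2-\frac{\pi^2}{3n^2}+O(n^{-3}).
\]
By evaluating the Riemann map of $\Omega_n$ at the matrix
\[
J:=\begin{pmatrix}0&0\\2&0\end{pmatrix},
\]
Crouzeix \cite[\S4]{Cr16} showed that $C(\Omega_n)\ge\kappa_n$. Our main result is
that, for large $n$, no other matrix and no other function does better.

\begin{theorem}\label{T:main}
There exists $n_0$ such that
\[
C(\Omega_n)=C_{cb}(\Omega_n)=\kappa_n\quad(n\ge n_0).
\]
\end{theorem}

In view of Crouzeix's lower bound, Theorem~\ref{T:main} follows from the next
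result, which also describes the extremal matrices. We write $\theta_A$ for the
homomorphism $p\mapsto p(A)$, where polynomials carry the supremum norm on
$\Omega_n$.

\begin{theorem}\label{T:rigid}
Let $n\ge n_0$ and let $A$ be a matrix with $W(A)\subset\ol\Omega_n$. Then
$\|\theta_A\|_{cb}\le\kappa_n$. Equality holds if and only if $A$ has a reducing
subspace on which it is unitarily equivalent to $J$.
\end{theorem}

For the disk the situation is quite different: there are irreducible extremal
matrices of every size, the Crabb matrices, attached to the functions $z^d$.
This is the source of the difficulty. The polygon lies within $O(n^{-2})$ of the
disk, and all these competitors must be excluded, uniformly in their size.

The proof is carried out in the setting of \cite{COR}, but uses fine properties of
the particular map $\alpha$ attached to $\Omega_n$. It does not rely on the solution
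of Crouzeix's conjecture. We introduce a defect $\varepsilon$ that vanishes for $J$.
We show that $\varepsilon^2$ equals $2(1-\|\theta_A\|_{cb}/\kappa_n)$ up to an error,
and then that this error is $o(\varepsilon^2)$. These two steps are formulated in
\S\ref{S:proof} and proved in \S\ref{S:identity} and \S\ref{S:coercive}, after some
preparation in \S\ref{S:kernel} and \S\ref{S:model}. We have not computed $n_0$,
and the method says nothing about small $n$.

\section{Proof of Theorem~\ref{T:rigid}}\label{S:proof}

Throughout, $n$ is large and $\Omega=\Omega_n$. The notations $X\lesssim Y$ and
$X=O(Y)$ involve absolute constants, while $X\lessapprox Y$ and $X=\tO(Y)$ allow a
further fixed power of $\log n$. These estimates, and those written $o(1)$, are
uniform in all matrices, vectors and auxiliary indices.

The Schwarz--Christoffel map
\[
z(w):=\frac2{\kappa_n}\int_0^w(1+t^n)^{-2/n}\,dt
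\]
sends the unit disk $\DD$ onto $\Omega$, and we use it to identify $\partial\Omega$
with the circle $\TT$. Let $\nu$ be the outer unit normal to $\partial\Omega$, let
$d\omega:=|dw|/2\pi$ and $d\sigma:=|dz|/2\pi$. From the Taylor series of $z$ and the
shape of $\Omega$,
\begin{equation}\label{E:geom}
|z-w|\lesssim n^{-2},\qquad |z-\nu|\lesssim n^{-1},\qquad
\nu\,d\sigma=wz'(w)\,d\omega .
\end{equation}
We write $\hat f_j$ for Fourier coefficients, and $P_+$, $P_-$, $P_{>0}$, $P_{\le0}$
for the projections onto frequencies $j\ge0$, $j<0$, $j>0$, $j\le0$ respectively.
We call $f$ \emph{analytic} if $P_-f=0$, \emph{antianalytic} if $P_{>0}f=0$, and
\emph{of class $k$} if all its frequencies are congruent to $k$ modulo $n$.

Let $A$ be a matrix acting on $\CC^d$, with spectrum in $\Omega$ and
$W(A)\subset\ol\Omega$. Define $T$, with spectrum in $\DD$, by $A=z(T)$. For an
integrable $M_m(\CC)$-valued function $f$ on $\TT$, put
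\[
f(T):=\sum_{j\ge0}\hat f_j\otimes T^j+\sum_{j\ge1}\hat f_{-j}\otimes T^{*j}.
\]
We omit tensor factors $I$. If $x\in\CC^m\otimes\CC^d$, then $f(T)x$ is a vector,
whereas $fx$ denotes the vector-valued function $w\mapsto f(w)x$.

We first recall the double-layer potential of \cite{DD99,CP17}. The matrices
$\ell_\nu:=I-\Re(\ol\nu A)$ are positive, and hence so is
\[
\cN:=2\Re\bigl(\nu(z-A)^{-1}\bigr)=2(\ol z-A^*)^{-1}\ell_\nu(z-A)^{-1}.
\]
Writing $z_1,\nu_1$ for the values of $z,\nu$ at $w_1$, define
\[
N(f):=\int f\otimes\cN\,d\sigma,\qquad
Kf(w):=\int k(w,w_1)f(w_1)\,d\sigma(w_1),
\]
where $k(w,w_1):=2\Re(\nu_1/(z_1-z))$. Then $k\ge0$, $K1=1$, and $K$ preserves
classes. If $f$ is analytic, then $\ol{Kf}$ is the Cauchy transform of $\ol f$,
which is the function $\alpha(f)$ of \cite{COR}. Thus $K$ interchanges analytic and
antianalytic functions, and
\begin{equation}\label{E:N}
N(f)=f(T)+(Kf)(T).
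\end{equation}
These facts are classical for polynomials in $z$ and their conjugates. They extend
to $f\in L^2(\omega)$, since $N$ is continuous on $L^2(\omega)$ and, by
Lemma~\ref{L:kernel}(i) below, $K:L^2(\omega)\to L^1(\omega)$ is bounded.
For vector-valued functions we set
\[
(f\,|\,g):=\frac12\int\langle\cN f,g\rangle\,d\sigma,\qquad \|f\|_N:=(f\,|\,f)^{1/2}.
\]
As $N(1)=2I$, this seminorm agrees with the usual norm on constants, and
$\|\int\cN f\,d\sigma\|\le2\|f\|_N$.

The next lemma collects known features of extremal vectors; compare
\cite{CGL18,BG20} in the scalar case and \cite{HM} in the matrix case.

\begin{lemma}\label{L:extremal}
Suppose that $\kappa:=\|\theta_A\|_{cb}>1$. There exist a rational analytic function
$F$ with unitary values on $\TT$, a matrix $S$ with $I\le S\le\kappa I$, and unit
vectors $x,y$, such that $T_0:=S^{-1}TS$ is a contraction and
\[
F(T)x=\kappa y,\quad F(T)^*y=\kappa x,\quad Sx=x,\quad Sy=\kappa y.
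\]
If $\cP:=\Re\bigl((w+T_0)(w-T_0)^{-1}\bigr)$, then $\cP y=\cP Fx$ on $\TT$.
\end{lemma}

\begin{proof}
By Smith's lemma \cite[Proposition~8.11]{Pa02} and normal families, some holomorphic
$F:\DD\to M_d(\CC)$ bounded by $1$ satisfies $\|F(T)\|=\kappa$. Since $F(T)$ depends
on only finitely many values and derivatives of $F$, Nevanlinna--Pick interpolation
lets us take $F$ rational and inner. (At $p$ distinct nodes, $F$ is interpolated by
the transfer function of a unitary matrix on $\CC^d\oplus\CC^{dp}$. Multiple nodes
are obtained as limits, the unitary group being compact.)

Paulsen's similarity theorem \cite[Theorem~9.1]{Pa02} gives $S$ with
$\|S\|\|S^{-1}\|=\kappa$ and $\|S^{-1}TS\|\le1$, and by polar decomposition we may take
$I\le S\le\kappa I$. Let $x,y$ be singular vectors of $F(T)=SF(T_0)S^{-1}$ for the
singular value $\kappa$. As $\|F(T_0)\|\le1$, we must have $Sx=x$, $F(T_0)x=y$ and
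$Sy=\kappa y$. Finally $\cP\ge0$, and
\[
\int\langle\cP(y-Fx),y-Fx\rangle\,d\omega=2-2\Re\langle F(T_0)x,y\rangle=0.\qedhere
\]
\end{proof}

Put $\mu_x(a):=\int\langle\cP ax,x\rangle\,d\omega$, and define $\mu_y$ likewise.
By the lemma,
\begin{equation}\label{E:mu}
\langle a(T)x,x\rangle=\mu_x(a),\qquad
\langle a(T)y,y\rangle=\mu_y(a)=\mu_x(F^*aF),
\end{equation}
and
\begin{equation}\label{E:muxy}
\langle a(T)x,y\rangle=
\begin{cases}
\kappa\,\mu_x(F^*a)&\text{if $a$ is analytic},\\
\kappa^{-1}\mu_x(F^*a)&\text{if $a$ is antianalytic}.
\end{cases}
\end{equation}
In particular, $\langle ax,y\rangle=0$ for every constant matrix $a$.

We call $(A,F,S,x,y)$ as in Lemma~\ref{L:extremal} a \emph{system} if
$\kappa\ge\kappa_n$. The \emph{model} is the system with $A=J$, $F=w$,
$S=\operatorname{diag}(1,\kappa_n)$, and $x,y$ the standard basis. There
$T=\kappa_nJ/2$ and $\kappa=\kappa_n$.

Given a system, write $F=\sum_{j\ge0}F_jw^j$ and set
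\[
D:=F-wF_1,\qquad \xi:=F_1x,\qquad \chi:=\frac{\ol\nu z}{\ol z w},\qquad
u:=y-\chi Fx,\qquad L:=\lfloor n^{1/10}\rfloor.
\]
The function $\chi$ is unimodular and of class $0$, and $\chi=1+O(1/n)$. We shall
compare four nonnegative numbers, defined by
\begin{align*}
\varepsilon^2&:=\|u\|_N^2=2-\Re\langle N(\chi F)x,y\rangle,\\
\eta^2&:=\|Ty\|^2+\|T^*x\|^2,\\
\delta^2&:=\eta^2+\|T^2x\|^2+\|T^{*2}y\|^2
 +\sum_{j\ne1}\bigl(\|F_jx\|^2+\|F_j^*y\|^2\bigr),\\
\tau^2&:=\sum_{j>L}\bigl(\|F_jx\|^2+\|F_j^*y\|^2\bigr).
\end{align*}
Clearly $\eta,\tau\le\delta$. All four vanish for the model. For $\varepsilon$, this
is the reason for our choice of $\chi$: in the model $\ell_\nu(y+\nu x)=0$, while
$(z-J)(y+\nu x)=-\nu^2\ol z\,u$ because $\Re(\ol\nu z)=1$.

The four numbers and $\kappa$ are unchanged on passing to the \emph{dual system}
$(A^*,F(\ol w)^*,\kappa S^{-1},y,x)$. Every estimate therefore has a dual version.

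\begin{proposition}\label{P:identity}
For every system,
\[
\varepsilon^2=2(1-\kappa/\kappa_n)+\tO(\cE/n),
\]
where
\[
\cE:=\eta\tau+\eta^{3/2}\delta^{1/2}
+n^{-1}\bigl(\eta\delta+\delta^{3/2}\tau^{1/2}\bigr)+Ln^{-2}\delta^2.
\]
\end{proposition}

\begin{proposition}\label{P:coercive}
For every system,
\[
\eta\lessapprox\varepsilon,\qquad \delta\lessapprox n\varepsilon,\qquad
\tau\lessapprox nL^{-1/2}\varepsilon.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:rigid}]
Suppose that $\kappa=\|\theta_A\|_{cb}\ge\kappa_n$. Eigenvalues on $\partial\Omega$ lie
on the boundary of $W(A)$, so they split off as a normal direct summand, which we
discard. We thus obtain a system. By Proposition~\ref{P:coercive},
$\cE/n\lessapprox L^{-1/4}\varepsilon^2$. For large $n$, Proposition~\ref{P:identity}
then gives
\[
\varepsilon^2/2\le2(1-\kappa/\kappa_n)\le0.
\]
Hence $\kappa=\kappa_n$ and $\varepsilon=0$, and so also $\delta=0$.

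By Lemma~\ref{L:basic} below, $\xi$ and $y$ are now orthonormal vectors with
$T\xi=\kappa_ny$, $T^*y=\kappa_n\xi$ and $Ty=T^*\xi=0$. Their span reduces
$I\otimes A$, which acts there as $J$. Since $J$ is irreducible, it is a direct
summand of $A$ itself. Conversely, if $J$ is a summand of $A$, then
$\|\theta_A\|_{cb}\ge\kappa_n$.
\end{proof}

\section{The double-layer operator of the polygon}\label{S:kernel}

The functions that arise have mild singularities at the vertices, which are the
zeros of $q:=(1+w^n)/2$. Let $\beta:=(\log n)^{-3}$. In the following definitions
the constants do not depend on $n$, on the system or on auxiliary indices.

A scalar or matrix function $f$ on $\TT$ is \emph{moderate} if
$\|f\|\lessapprox|q|^{-C\beta}$ pointwise, for some $C$. It is \emph{tame} if, in
addition, it is smooth off the vertices and $\|f^{(j)}\|\le(n/|q|)^{C_j}$ for each
$j\ge1$. Both classes are closed under sums, products and adjoints, and moderate
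functions have $L^2$-norm $\tO(1)$. Examples of tame functions are $|q|^{-C\beta}$,
$n(\chi-1)$, $n(z'-1)$ and $w^k$ for $|k|\le2n$.

A kernel $k_0$ is \emph{moderate} if the integral operators on $(\TT,\omega)$ with
kernels $|k_0(w,w_1)|$ and $|k_0(w_1,w)|$ both preserve moderate functions.

Set $K_0f:=Kf-\int f\,d\omega$, and let $K_0^t$ be the transpose of $K_0$ with
respect to $\omega$.

\begin{lemma}\label{L:kernel}
\begin{enumerate}[\normalfont(i)]
\item The operator $nK_0$ has a moderate kernel. Both $nK_0$ and $nK_0^t$ send
moderate functions to tame ones. Also $\|K_0f\|_\infty\lessapprox\|f\|_\infty/n$.
\item Let $a$ be tame. On analytic functions, $f\mapsto P_-(af)$ is given by a
moderate kernel, and it sends moderate functions to tame ones. In particular,
$P_\pm a$ are tame.
\item If $f$ is moderate, then there is a tame function $t$ such that
\[
K(wf)-wKf=\int f\nu\,d\sigma-w\int f\,w_1\ol\nu\,d\sigma(w_1)+n^{-2}t.
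\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(w):=(|q(w)|/n)^{C'}$, with $C'$ fixed. If $f$ is moderate, then so is
\begin{equation}\label{E:holder}
w\mapsto\int\frac{|f(w_1)|}{|w-w_1|+\rho(w)}\,d\omega(w_1).
\end{equation}
Indeed, with $p:=1/(2C\beta)$ we have $\|f\|_p\lessapprox1$, and H\"older's
inequality bounds the integral by $\tO(p\rho^{-1/p})$.

(i) On $\partial\Omega$ we have $|z-z_1|\gtrsim|w-w_1|$ and
$\bigl||z|^2-|z_1|^2\bigr|\lesssim|z-z_1|/n$. Hence
\[
|k-1|=\frac{\bigl|2\Re\bigl((\ol\nu_1-\ol z_1)(z_1-z)\bigr)+|z_1|^2-|z|^2\bigr|}{|z_1-z|^2}
\lesssim\frac1{n|w-w_1|}.
\]
If $w,w_1$ lie on the same side, then $k=0$ and $|w-w_1|\lesssim1/n$. Otherwise
$|w-w_1|\gtrsim(|q(w)|+|q(w_1)|)/n$. Since $d\sigma=|z'|\,d\omega$, the first assertion
follows from \eqref{E:holder}. The same dichotomy bounds the derivatives of $k$ in
either variable by powers of $n/|q|$ in that variable, which gives the second.

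For the third, $k\ge0$ implies $(1-k)_+\lesssim\min\{1,1/(n|w-w_1|)\}$, and
$\int(k-1)\,d\sigma=O(n^{-2})$. Thus $\int|k-1|\,d\sigma\lessapprox1/n$. Also
$\|\sigma-\omega\|\lessapprox1/n$.

(ii) For analytic $f$,
\[
P_-(af)(w)=\int\frac{a(w)-a(w_1)}{1-w\ol w_1}\,f(w_1)\,d\omega(w_1).
\]
If $C'$ is large, then the kernel is
$O\bigl((1+\|a(w)\|+\|a(w_1)\|)/(|w-w_1|+\rho)\bigr)$, with $\rho$ evaluated at either
point. Each of its derivatives in $w$ is at most $1+\|a(w_1)\|$ times a power of
$n/|q(w)|$. Now apply \eqref{E:holder}.

(iii) A calculation gives
\[
(z_1-z)k=\nu_1-zz_1\ol\nu_1
+\ol\nu_1\,\frac{z(|z_1|^2-1)-z_1(|z|^2-1)}{\ol z_1-\ol z}.
\]
The numerator is both $O(n^{-2})$ and $O(|z-z_1|/n)$, so the last term is
$O\bigl(n^{-2}/(|w-w_1|+1/n)\bigr)$. Integrate against $f\,d\sigma$, and use
\eqref{E:geom} to replace $z$ by $w$. This shows that $t$ is moderate. The bounds on
its derivatives follow from (i).
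\end{proof}

We put $b:=K_0^t1$. Then $nb$ is tame and of class $0$, and
\begin{equation}\label{E:b}
\int Kf\,d\omega=\int f(1+b)\,d\omega.
\end{equation}

\section{Comparison with the model}\label{S:model}

From now on we fix a system. We show that $\delta$ controls its deviation from the
model. Since $z/w=1+O(n^{-2})$, replacing $T$ by $A$ in the definition of $\delta$
changes it by a bounded factor, once we know that $\kappa$ is bounded.

\begin{lemma}\label{L:basic}
We have $\kappa=2+\tO(1/n)$ and $\kappa=\kappa_n+O(\delta^2)$. Moreover,
\[
T\xi=\kappa y+O(\delta),\qquad T^*y=\kappa\xi+O(\delta),\qquad
F_1^*\xi=x+O(\delta),
\]
and, for each side, the vector $y_\nu:=y+\nu\xi$ satisfies
$\langle\ell_\nu y_\nu,y_\nu\rangle\lesssim n\delta^2$.
\end{lemma}

\begin{proof}
By \eqref{E:N}, $2\ge\Re\langle N(F)x,y\rangle\ge\kappa-\kappa\|K_0F\|_\infty$. With
Lemma~\ref{L:kernel}(i) and $\kappa\ge\kappa_n$, this gives the first estimate. In
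particular $\delta\lesssim1$.

Next, $T\xi=\kappa y-D(T)x$ and $D(T)x=O(\delta)$. Also
$\|(I-F_1^*F_1)x\|^2\le1-\|\xi\|^2\le\delta^2$. Dually, $T^*F_1^*y=\kappa x+O(\delta)$
and $F_1F_1^*y=y+O(\delta)$, whence $T^*y=\kappa\xi+O(\delta)$.

Writing $D=F_0+F_2w^2+F_3w^3+w^4f$, we have
\[
\langle D(T)x,y\rangle=\langle T^2x,F_2^*y\rangle+\langle T^3x,F_3^*y\rangle
+\langle f(T)T^2x,T^{*2}y\rangle=O(\delta^2).
\]
So $\langle T\xi,y\rangle=\kappa+O(\delta^2)$. As $z-2w/\kappa_n$ is divisible by $w^4$,
we get $\langle A\xi,y\rangle=2\kappa/\kappa_n+O(\delta^2)$. Averaging over the $n$
normals,
\[
\frac1n\sum_\nu\langle\ell_\nu y_\nu,y_\nu\rangle
=1+\|\xi\|^2-\Re\langle A\xi,y\rangle\le2(1-\kappa/\kappa_n)+O(\delta^2).
\]
Each summand is nonnegative and $\kappa\ge\kappa_n$, so the remaining two
assertions follow.
\end{proof}

The next lemma says that the deviation from the model cannot concentrate at a
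vertex. The reason is that the vectors $y_\nu$ of the two adjacent sides already
span both $\xi$ and $y$.

\begin{lemma}\label{L:corner}
If $f$ is moderate and analytic, then
\begin{align*}
\|f(T)T^2x\|+\|f(T)^*T^{*2}y\|&\lessapprox\delta,\\
\|f(T)Ty\|+\|f(T)^*T^*x\|&\lessapprox(\eta\delta)^{1/2}.
\end{align*}
\end{lemma}

\begin{proof}
Fix a vertex $v$ of $\Omega$ and let $B:=I-A/v$. This matrix is invertible, and
$W(B)$ lies in the sector of half-angle $\pi/2-\pi/n$ about the positive axis. For
$i\ge0$, put
\[
r_i:=n^{-8i},\qquad g_i:=\frac{r_i}{r_i+1-z/v},\qquad R_i:=g_i(T)=r_i(r_i+B)^{-1},
\]
and put $R_{-1}:=I$. Then $\|R_i\|\le1$, $\|I-R_i\|\le1$ and $\|BR_i\|\le r_i$. Let
$X,Y,X',Y'$ be the suprema over $i\ge-1$ of $(4/3)^i$ times
\[
\|R_iA^2x\|,\quad\|R_iAy\|,\quad\|R_i^*A^{*2}y\|,\quad\|R_i^*A^*x\|
\]
respectively. They are finite, because $B$ is invertible. We claim that
\begin{equation}\label{E:loop}
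Y\le\bigl(\tfrac12+o(1)\bigr)X+O(\delta),\qquad
X'\le\bigl(\tfrac43+o(1)\bigr)Y+O(\delta).
\end{equation}
It suffices to consider indices $i\ge2$.

For the first inequality, let $g:=g_{i-1}$. Then $|g|^2\le\Re g$ and
$\int|g|\,d\omega=o(1)$, so $Kg$ and $K(Fg^2)$ are uniformly $o(1)$. By \eqref{E:N},
\[
\|F(T)R_{i-1}^2\|\le\|N(|g|^2)\|+o(1)\le\|N(g)\|+o(1)\le1+o(1).
\]
Since $(I-R_{i-1})R_i=n^{-8}(I-R_i)R_{i-1}$, it follows that
\[
\kappa\|R_iA^2y\|=\|F(T)R_iA^2x\|
\le(1+o(1))\|R_iA^2x\|+O(n^{-8})\|R_{i-1}A^2x\|.
\]
As $R_iA^2y=vR_iAy+O(r_i\delta)$ and $\kappa=2+o(1)$, the inequality follows.

For the second, let $\nu$ be the normal of a side containing $v$, so that
$\ell_\nu=\Re(\ol\nu vB)$. If $h=R_iA^2h_0$ with $\|h_0\|=1$, then
\[
2\langle\ell_\nu h,y_\nu\rangle
=\ol\nu v\langle BR_ih_0,A^{*2}y_\nu\rangle+\nu\ol v\langle h,By_\nu\rangle.
\]
The left side is $O(\sqrt{nr_i}\,\delta)$, by Cauchy--Schwarz for $\ell_\nu$ and
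Lemma~\ref{L:basic}. The first term on the right is $O(r_i\delta)$. Thus
$\|R_i^*A^{*2}By_\nu\|\lesssim\sqrt{nr_i}\,\delta$. Now $y$ is a combination of the two
vectors $y_\nu$ with coefficients $O(n)$, and
$R_i^*A^{*2}=\ol v^2R_i^*+O(r_i)$. Hence
\[
\|R_i^*A^{*2}y\|\le|v|\,\|R_i^*Ay\|+O(n^{3/2}r_i^{1/2}\delta).
\]
Sectoriality gives
$|\langle Bh,h'\rangle|^2\lesssim n^2\Re\langle Bh,h\rangle\Re\langle Bh',h'\rangle$.
Applied on the ranges of $(r_j+B)^{-1}$ and $R_i$, this yields
$\|R_i^*(I-R_j)\|\lesssim n(r_i/r_j)^{1/2}$. Further,
$I=R_{i-1}+\sum_{j=0}^{i-1}(R_{j-1}-R_j)$, and $R_{j-1}-R_j$ equals
$(I-R_j)R_{j-1}$ times a scalar in $(0,1]$. Therefore
\[
\|R_i^*Ay\|\le\|R_{i-1}Ay\|+\sum_{j=0}^{i-1}O(n^{1-4(i-j)})\|R_{j-1}Ay\|,
\]
which completes the proof of \eqref{E:loop}.

Combining \eqref{E:loop} with its dual, we get $X+Y+X'+Y'\lesssim\delta$.

Let $h$ be $A^2x$ or $Ay$, and for $t>0$ let $f_t:=t/(t+q)$. Then $|f_t|\le1$, so
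$\|f_t(T)h\|\lesssim\delta$. If $t<1$, choose $i$ with $r_{i+1}<t^{1/4}\le r_i$, and let
$G$ be the sum of the functions $g_i$ over all vertices. At a boundary point whose
distance to the nearest vertex is $\rho$, we have $|1-G|\lesssim\rho/r_i+n^2r_i$ and
$|q|\gtrsim\rho^2$. The latter gives $|f_t|\lesssim t^{1/2}/\rho$. Hence
$|f_t(1-G)|\lesssim n^2r_i$, and
\[
\|f_t(T)h\|\lesssim n^2(3/4)^i\delta\lesssim n^2t^{c/\log n}\delta
\]
for an absolute $c>0$. Taking a weighted geometric mean with the trivial bound, we
find that $\|f_t(T)h\|\lesssim t^{c/(\log n)^2}\delta$. The formula
\[
q^{-s}=\frac{\sin\pi s}\pi\int_0^\infty t^{-s-1}f_t\,dt
\]
now shows that $\|q(T)^{-s}h\|\lesssim\delta$ for $s=C\beta$, with $C$ fixed.

Since $\|q(T)^{it}\|\le\kappa e^{\pi|t|/2}$, the three-lines theorem improves this to
$\|q(T)^{-s}h\|\lesssim(\|h\|\delta)^{1/2}$. Finally, a moderate analytic $f$
satisfies $\|q^sf\|_\infty\lessapprox1$ for some such $s$. This and its dual prove
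the lemma.
\end{proof}

We shall use the following consequences, and their duals, repeatedly. If $f$ is
moderate and analytic, then
\begin{equation}\label{E:taylor}
f(T)x=\hat f_0x+T\hat f_1x+\tO(\delta),\qquad f(T)y=\hat f_0y+\tO(\delta).
\end{equation}
If $g$ is moderate and antianalytic, then
\begin{equation}\label{E:back}
|\langle g(T)x,y\rangle|\lessapprox\eta\|\hat g_{-1}^*y\|+\eta^{3/2}\delta^{1/2}.
\end{equation}
Indeed, $\langle g(T)x,y\rangle=\langle T^*x,\hat g_{-1}^*y+f(T)Ty\rangle$ for a
moderate analytic $f$.

Call a vector-valued function $f$ \emph{small} if
$\int|q|^{-C\beta}\|f\|^2\,d\omega\lessapprox\delta^2$ for each fixed $C$. Smallness is
preserved by multiplication by moderate functions. By Cauchy--Schwarz, it is also
preserved by operators with moderate kernels.

\begin{lemma}\label{L:mean}
Suppose that $P_\pm a$ are moderate, and that
$\|\hat a_jx\|+\|\hat a_{-j}^*x\|\lessapprox\delta$ for $j=1,2$. Then
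\[
\mu_x(a)=\int\langle ax,x\rangle\,d\omega+\tO(\eta\delta).
\]
The condition on the coefficients holds if $a$ is of class $0$, or if $ax$ and
$a^*x$ have $L^1$-norm $\tO(\delta)$. The same is true with $y$ in place of $x$.
\end{lemma}

\begin{proof}
Write $P_{>0}a=wf$. Then $\mu_x(wf)=\langle f(T)x,T^*x\rangle=\tO(\eta\delta)$, by
\eqref{E:mu} and \eqref{E:taylor}. Treat $P_{>0}(a^*)$ in the same way.
\end{proof}

\begin{lemma}\label{L:small}
The functions $Dx$, $D^*y$, $D^*\xi$ and $DF_1^*y$ are small. Moreover
$\|F_0x\|^2+\|F_0^*y\|^2\lessapprox\eta\delta$, and
\begin{equation}\label{E:close}
\delta^2\lessapprox\sum_{j\ge2}\bigl(\|F_jx\|^2+\|F_j^*y\|^2\bigr)+\eta\delta.
\end{equation}
\end{lemma}

\begin{proof}
Let $m:=|q|^{-C\beta}$. Since $F$ is unitary,
$D^*D=I+F_1^*F_1-2\Re(\ol wF_1^*F)$. So $P_\pm(mD^*D)$ are moderate, by
Lemma~\ref{L:kernel}(ii). Also $\int m\|Dx\|\,d\omega\lessapprox\delta$ by
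Cauchy--Schwarz. Hence Lemma~\ref{L:mean} gives
\begin{equation}\label{E:DD}
\mu_x(mD^*D)=\int m\|Dx\|^2\,d\omega+\tO(\eta\delta).
\end{equation}
The left side equals $\int m\langle\cP(y-w\xi),y-w\xi\rangle\,d\omega$. Write
$m=\hat m_0+2\Re(w^nf)$, with $f$ moderate and analytic. The constant contributes
$\tO(\delta^2)$, by the case $C=0$ of \eqref{E:DD}. The rest contributes bounded
multiples of the numbers $\langle f(T)T^jh,h'\rangle$ and their conjugates, where
$|j-n|\le1$ and $h,h'\in\{\xi,y\}$. These are $\tO(\delta^2)$ by
Lemma~\ref{L:corner}. Thus $Dx$ is small. So is $D^*\xi$, because
$wD^*\xi=x-F_1^*\xi-F^*Dx$. The other two functions are their duals.

Next apply Lemma~\ref{L:mean} to $a=F^*F_0$. Here $ax=F^*F_0x$ and
$a^*x=wF_0^*\xi+F_0^*Dx$ are small, and $\mu_x(a)=0$ by \eqref{E:muxy}. Hence
$\|F_0x\|^2\lessapprox\eta\delta$. Finally,
\[
T_0^{*2}y=\int\ol w^2\cP Fx\,d\omega=\int\ol w^2\cP Dx\,d\omega+F_1T_0^*x,
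\]
so $\|T^{*2}y\|^2\lesssim\mu_x(D^*D)+\eta^2$. With \eqref{E:DD} and duality, this
proves \eqref{E:close}.
\end{proof}

\section{Proof of Proposition~\ref{P:identity}}\label{S:identity}

The idea of measuring $y-Fx$ against the double-layer potential comes from Lorist
and Schwenninger \cite{LS}; see also \cite{CG26}. Our task is to compute the effect
of the extra factor $\chi$. We need a slightly more general statement.

\begin{lemma}\label{L:twist}
Let $\psi$ be a tame scalar function of class $0$. There is a number
$c(\psi)=\tO(1/n)$, independent of the system, such that
\[
\langle N(\psi F)x,y\rangle=\kappa\mu_x(\psi)+\kappa c(\psi)+\tO(\cE).
\]
Also $\langle N(F)x,y\rangle=\kappa+\tO(\cE/n)$.
\end{lemma}

\begin{proof}
For analytic $f$, put $\cR f:=KP_-(\psi f)=K_0P_-(\psi f)$. This function is
analytic, $\cR$ preserves classes, and $n\cR$ has a moderate kernel. By \eqref{E:N}
and \eqref{E:muxy},
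\[
\langle N(\psi F)x,y\rangle
=\kappa\mu_x(\psi)+\kappa\mu_x(F^*\cR F)+\langle g(T)x,y\rangle,
\]
where $g:=KP_+(\psi F)-(\kappa^2-1)P_-(\psi F)$ is moderate and antianalytic. We
have $\hat g_{-1}=\int pF\,d\omega$, with $p$ scalar, moderate and of class $1$. Only
the coefficients $F_j$ with $j\ge n-1$ contribute to this integral, so
$\|\hat g_{-1}^*y\|\lessapprox\tau$. Thus $\langle g(T)x,y\rangle=\tO(\cE)$ by
\eqref{E:back}. The same argument with $g=nK_0F$ proves the last assertion of the
lemma.

It remains to evaluate $\mu_x(F^*\cR F)$. Put
\[
Q(f,g):=\int\langle(\cR f)x,gx\rangle\,d\omega,\qquad
c_j:=\int\ol w^j\cR(w^j)\,d\omega=\tO(1/n).
\]
Since $n\cR F$ is tame, $a:=n(F^*\cR F-\ol w\cR w)$ has moderate projections
$P_\pm a$. The functions
\begin{align*}
ax&=nF^*(\cR D)x-n\ol w(\cR w)F^*Dx,\\
a^*x&=n(\cR F)^*Dx+nw(\cR D)^*\xi+nw\,\ol{\cR w}\,(F_1^*\xi-x)
\end{align*}
are small, and $\ol w\cR w$ is of class $0$. By Lemma~\ref{L:mean},
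$\mu_x(F^*\cR F)=Q(F,F)+\tO(\eta\delta/n)$. We show that $Q(F,F)=c_1+\tO(\cE)$,
which gives the lemma with $c(\psi):=c_1$.

Write $D=D'+D''$, where $D'$ collects the terms of degree at most $L$. The weights
$|q|^{-C\beta}$ are of class $0$, so $D'x$ is small, and hence so is $D''x$. By
Cauchy--Schwarz, $\int m\|D''x\|^2\,d\omega\lessapprox\tau\delta$ for each moderate
$m\ge0$. Therefore
\[
Q(D,D)=\sum_{j\le L,\ j\ne1}c_j\|F_jx\|^2+\tO(\delta^{3/2}\tau^{1/2}/n).
\]
For $1\le j<L$, apply Lemma~\ref{L:kernel}(iii) to $P_-(\psi w^j)=w^jP_-\psi$. This
function is of class $j$, so both integrals vanish, and
$c_{j+1}-c_j=\tO(n^{-2})$. Also $\|F_0x\|^2\lessapprox\eta\delta$, and
$\sum_j\|F_jx\|^2=1$. It follows that
\[
Q(wF_1,wF_1)+Q(D,D)=c_1+\tO(\cE).
\]

For the cross terms we use the unitarity of $F$, in the form
\begin{equation}\label{E:inner}
1=\|\xi\|^2+2\Re\langle w\xi,Dx\rangle+\|Dx\|^2.
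\end{equation}
The function $p_1:=\ol w\cR w-c_1$ has only the frequencies $n,2n,\dots$, and $np_1$
is moderate. Integrating \eqref{E:inner} against $p_1$ gives
\[
Q(wF_1,D)=\int p_1\langle w\xi,Dx\rangle\,d\omega=-\int p_1\|Dx\|^2\,d\omega.
\]
As $\int p_1\|D'x\|^2\,d\omega=0$, this is $\tO(\delta^{3/2}\tau^{1/2}/n)$. The term
$Q(D,wF_1)$ is treated in the same way, with $\cR w$ replaced by
$\cR^*w=P_+(\ol\psi P_-K_0^tw)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:identity}]
Apply Lemma~\ref{L:twist} with $\psi:=n(\chi-1)$ to get
\[
\varepsilon^2=2-\kappa\mu_x(\Re\chi)-\kappa\Re c(\psi)/n+\tO(\cE/n).
\]
Now $\Re\chi=1-|\psi|^2/(2n^2)$, so Lemma~\ref{L:mean} gives
$\mu_x(\Re\chi)=\int\Re\chi\,d\omega+\tO(\eta\delta/n^2)$. Hence
$\varepsilon^2=2-c\kappa+\tO(\cE/n)$, where $c$ depends only on $n$. For the model,
$\varepsilon=\cE=0$ and $\kappa=\kappa_n$. Therefore $c=2/\kappa_n$.
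\end{proof}

We record one further consequence: for every moderate matrix function $f$,
\begin{equation}\label{E:weightedu}
\|fu\|_N^2\lessapprox\varepsilon\delta.
\end{equation}
To see this, let $m:=|q|^{-C\beta}$. Then
\[
2(mu\,|\,u)=\mu_x(m+Km)+\mu_y(m+Km)-2\Re\langle N(m\chi F)x,y\rangle.
\]
By Lemmas~\ref{L:basic}, \ref{L:mean} and \ref{L:twist}, the right side is within
$\tO(\delta^2)$ of a number independent of the system. That number is zero, as the
model shows. Thus $(mu\,|\,u)\lessapprox\delta^2$ for each fixed $C$, and
Cauchy--Schwarz gives $(mu\,|\,u)\le\varepsilon(m^2u\,|\,u)^{1/2}
\lessapprox\varepsilon\delta$.

\section{Proof of Proposition~\ref{P:coercive}}\label{S:coercive}

We bound $\varepsilon$ from below by testing $u$ against suitable functions. For
$1\le k<2n$ with $k\ne n$, put
\begin{align*}
s_k&:=w^k(\ol\chi-1),&
p_k&:=s_k+K(w^k\ol\chi),\\
e_k&:=\int w^k\ol\chi\,\cN u\,d\sigma,&
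d_k&:=(P_-p_k)(T)y-\bigl(K(w^kF)\bigr)(T)x.
\end{align*}
The functions $ns_k$ and $np_k$ are tame and of class $k$, so they have no constant
term. We have $\|e_k\|\le2\varepsilon$ and, by \eqref{E:N},
\begin{equation}\label{E:ek}
e_k=(1-\kappa)T^ky+(P_+p_k)(T)y+d_k.
\end{equation}

\begin{lemma}\label{L:eta}
We have $\|d_k\|\lessapprox\delta/n$ and $\eta\lessapprox\varepsilon+\delta/n$.
\end{lemma}

\begin{proof}
By \eqref{E:b}, Lemma~\ref{L:basic} and the dual of \eqref{E:taylor},
\[
d_k=\Bigl(\kappa_n\int wp_k\,d\omega-\int w^{k+1}b\,d\omega\Bigr)\xi+\tO(\delta/n).
\]
For the model, \eqref{E:ek} shows that $d_k=0$. So the coefficient of $\xi$, which
does not depend on the system, is zero. Now \eqref{E:ek} with $k=1$ and
\eqref{E:taylor} bound $\|Ty\|$, and duality bounds $\|T^*x\|$.
\end{proof}

If $\varepsilon\ge\delta/\sqrt n$, then the proposition follows at once from this
lemma. We therefore assume that $\varepsilon<\delta/\sqrt n$, and put
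$\varrho:=n^{-1/4}\delta$. Then $\varepsilon\delta+\eta\delta\lessapprox\varrho^2$.

The polygon differs from the disk at frequency $n$, so we construct test functions
oscillating near that frequency. For $|k-n|\le L$, define
\[
a_k:=nP_-\bigl(2K(w^k)-w^kb\bigr),\qquad g_k:=P_{>0}(a_kF),\qquad H_k:=Fg_k^*,
\]
and
\[
Z_k:=H_k(T)^*y-H_k^*y,\qquad G_k^2:=\int\|g_kx\|^2\,d\omega.
\]
By Lemma~\ref{L:kernel}, both $a_k$ and $h_k:=P_{\le0}(a_kF)$ are tame. Hence
\[
g_k=a_kF-h_k,\qquad H_k=\ol a_k-Fh_k^*,\qquad g_k^*F=\ol a_k-h_k^*F
\]
are moderate and analytic, and $P_\pm(g_k^*g_k)$ are moderate. Since also
$g_k=P_{>0}(a_kD)$, Lemma~\ref{L:small} shows that $g_kx$, $g_k^*y$, $g_k^*\xi$ and
$g_kF_1^*y$ are small. Consequently $H_ky$, $H_k^*y$ and $g_k^*Fx$ are small as well.

The next lemma says that the functions $\ol w^kZ_k$ are almost orthogonal.

\begin{lemma}\label{L:orth}
We have $H_k(T)^*y=g_k(T)x+\tO(\varrho)$ and $\|Z_k\|_N\le3G_k+\tO(\varrho)$.
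If $k<k'$, then $(\ol w^kZ_k\,|\,\ol w^{k'}Z_{k'})=\tO(\varrho\delta)$.
\end{lemma}

\begin{proof}
Write $g=g_k$ and $H=H_k$. By \eqref{E:b} and Lemma~\ref{L:mean},
\[
2\|gx\|_N^2=\mu_x\bigl(g^*g+K(g^*g)\bigr)=2G_k^2+\tO(\varrho^2).
\]
As $H^*y-gx=H^*u+(\chi-1)gx$, it follows from \eqref{E:weightedu} that
$\|H^*y-gx\|_N\lessapprox\varrho$. Hence $N(H^*)y=N(g)x+\tO(\varrho)$. On the other
hand, \eqref{E:N} and \eqref{E:taylor} give
\begin{align*}
N(g)x&=g(T)x+\tO(\delta/n),\\
N(H^*)y&=H(T)^*y+H(0)^*y+\tO(\delta/n),
\end{align*}
and $\|H(0)^*y\|\lessapprox\|F_0^*y\|\lessapprox\varrho$. This proves the first
assertion, and shows that $Z_k':=g(T)x-gx$ satisfies
$\|Z_k-Z_k'\|_N\lessapprox\varrho$. The second assertion follows, since
$\|N(g)x\|\le2\|gx\|_N$.

Now let $j:=k'-k$, and write $g=g_k$ and $H=H_{k'}$. Since
$G_{k'}\lessapprox\delta$, it suffices to estimate
\begin{align*}
2(w^jZ_k'\,|\,Z_{k'})
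={}&\langle N(w^j)g(T)x,H(T)^*y\rangle-\langle N(w^jg)x,H(T)^*y\rangle\\
&-\langle N(w^jH)g(T)x,y\rangle+\langle N(w^jHg)x,y\rangle.
\end{align*}
Expand each $N$ by \eqref{E:N}. The four terms without $K$ all equal
$\langle(w^jHg)(T)x,y\rangle$, and they cancel. The other four are
$\tO(\delta^2/n)$. For the first three, note that $g(T)x$ and $H(T)^*y$ are
$\tO(\delta)$, that $\|K(w^j)\|_\infty\lessapprox1/n$, and that
$(K(w^jg))(T)x$ and $(K(w^jH))(T)^*y$ are $\tO(\delta/n)$ by \eqref{E:taylor}. For
the last, apply \eqref{E:back} to $nK(w^jHg)$, noting that $g^*H^*y$ is small.
\end{proof}

\begin{lemma}\label{L:data}
If $0<|k-n|\le L$, then
\[
2n\,(\ol\chi u\,|\,\ol w^kZ_k)=G_k^2+\tO(\varrho\delta).
\]
\end{lemma}

\begin{proof}
We drop the index from $g_k,H_k,p_k,s_k$. For scalar $a$, set
\[
\Lambda(a):=\int a\langle Fx,gx\rangle\,d\omega.
\]
If $a$ is tame, then \eqref{E:mu} and Lemma~\ref{L:mean} show that
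\begin{equation}\label{E:Lambda}
\int a\langle Hy,y\rangle\,d\omega+\tO(\varrho^2)
=\mu_y(aH)=\mu_x(ag^*F)=\Lambda(a)+\tO(\varrho^2).
\end{equation}
Let $\Delta:=2(\ol\chi u\,|\,\ol w^kZ_k)$. By definition,
\[
\Delta=\langle e_k,H(T)^*y\rangle-\langle N(w^k\ol\chi H)y,y\rangle
+\langle N(w^kHF)x,y\rangle.
\]
Substitute \eqref{E:ek} and \eqref{E:N}. The multiples of $\mu_y(w^kH)$ have total
coefficient $(1-\kappa)-1+\kappa=0$, and we are left with
\begin{align*}
\Delta={}&\mu_y\bigl((P_+p-s)H\bigr)-\mu_y\bigl(K(w^k\ol\chi H)\bigr)\\
&+\langle d_k,H(T)^*y\rangle+\bigl\langle\bigl(K(w^kHF)\bigr)(T)x,y\bigr\rangle.
\end{align*}
We evaluate these four terms, neglecting errors $\tO(\varrho\delta/n)$.

The first is $\Lambda(P_+p-s)$, by \eqref{E:Lambda}.

For the second, $K(w^k\ol\chi H)=\int sH\,d\omega+K_0(w^k\ol\chi H)$. By
Lemma~\ref{L:mean}, \eqref{E:b} and \eqref{E:Lambda}, it contributes
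$-\Lambda(s+w^k\ol\chi b)$.

In the third, Lemmas~\ref{L:eta} and \ref{L:orth} allow us to replace $H(T)^*y$ by
$g(T)x$. By \eqref{E:muxy},
\[
\langle(P_-p)(T)y,g(T)x\rangle=\kappa\mu_x\bigl((P_-p)g^*F\bigr),
\]
which contributes $\kappa\Lambda(P_-p)$. The other part of $d_k$ gives
$-\langle T^*x,f(T)x\rangle$, where $f:=\ol w\,(K(w^kF))^*g$. Here $nf$ is moderate
and analytic and $nfx$ is small, so this is negligible by \eqref{E:taylor}.

The fourth is negligible by \eqref{E:back}, since $F^*H^*y$ is small.

Altogether, $\Delta=\Lambda(a)+\tO(\varrho\delta/n)$, where
\[
a:=P_+p+\kappa P_-p-2s-w^k\ol\chi b.
\]
As $g^*F$ is analytic and $a$ has no constant term, $\Lambda(P_+a)=0$. Moreover
$p=s+K(w^k)+K_0s$ and $\kappa=2+\tO(1/n)$. Hence $nP_-a=a_k+t/n$, where $t$ is tame
and has only negative frequencies. Finally, $\Lambda(a_k)=G_k^2$, and
$\Lambda(t)=\int t\langle Dx,gx\rangle\,d\omega=\tO(\delta^2)$.
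\end{proof}

It remains to recover the coefficients of $F$ from the numbers $G_k$. This is
possible because $a_k$ jumps as $k$ crosses $n$.

\begin{lemma}\label{L:jump}
For $1\le l\le L$,
\[
\sum_{j>l}\|F_jx\|^2\lessapprox G_{n-l}^2+G_{n+l}^2+L^2\delta^2/n^2.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L:kernel}(iii), the function $n(a_{k+1}-P_-(wa_k))$ is tame. The
coefficient of $\ol w$ in $a_k$ vanishes unless $k=n-1$, and then we call it
$\lambda$. Iterating, we obtain
\begin{equation}\label{E:jump}
a_{n-l}=\ol w^{2l}a_{n+l}+\lambda\ol w^l+(L/n)t,
\end{equation}
where $t$ is moderate and has only negative frequencies.

By \eqref{E:b}, $\lambda=n(2\lambda_1-\lambda_0)$, where
$\lambda_0:=\int K(w^n)\,d\omega$ and $\lambda_1:=\int wK(w^{n-1})\,d\omega$. Take
$f=w^{n-1}$ in Lemma~\ref{L:kernel}(iii) and compare constant terms. Then take
$f=w^n$ and compare coefficients of $w$, recalling that $K(w^{n+1})$ is
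antianalytic. Using \eqref{E:geom}, we find that
\[
\lambda_0-\lambda_1=\tO(n^{-2}),\qquad
\lambda_0=\int w^n\,\ol{z'}\,d\omega+\tO(n^{-2})=-\frac2n+\tO(n^{-2}).
\]
Thus $\lambda=-2+o(1)$.

Multiply \eqref{E:jump} by $Fx$ and apply $P_{>0}$. This gives
\[
\lambda P_{>0}(\ol w^lF)x
=g_{n-l}x-P_{>0}(\ol w^{2l}g_{n+l})x-(L/n)P_{>0}(tD)x,
\]
and the lemma follows on taking $L^2$-norms.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:coercive}]
Let $G^2:=\sum G_k^2$ and $Z:=\sum\ol w^kZ_k$, both sums being over $0<|k-n|\le L$.
Lemmas~\ref{L:orth} and \ref{L:data} give
\[
\|Z\|_N^2\lessapprox G^2+L^2\varrho\delta,\qquad
G^2\le2n\varepsilon\|Z\|_N+\tO(L\varrho\delta).
\]
Hence $G^2\lessapprox n^2\varepsilon^2+L^2\varrho\delta
\le n^2\varepsilon^2+n^{-1/20}\delta^2$. Summing the estimate of Lemma~\ref{L:jump}
over $l$, and adding its dual, we obtain
\[
\sum_{j\ge2}\bigl(\|F_jx\|^2+\|F_j^*y\|^2\bigr)+L\tau^2
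\lessapprox n^2\varepsilon^2+n^{-1/20}\delta^2.
\]
By \eqref{E:close}, and since $\eta\delta\lessapprox n^{-1/2}\delta^2$, the same bound
holds for $\delta^2+L\tau^2$. For large $n$ the last term can be absorbed into the
left side, so $\delta^2+L\tau^2\lessapprox n^2\varepsilon^2$. Lemma~\ref{L:eta} then
gives $\eta\lessapprox\varepsilon$.
\end{proof}

\begin{remarks}
(i) The proof plays small powers of $n$ against powers of $\log n$, so the value of
$n_0$ that it yields is very large. We do not know the least admissible value. In
particular, the constants of the equilateral triangle and the square remain open.
In the degenerate case $n=2$ the formula fails: $\Omega_2$ is a strip, whose constant
is $2$ by \cite{PT}, whereas $\kappa_2=\pi/2$.

(ii) By Paulsen's similarity theorem, Theorem~\ref{T:main} has the following
equivalent form. For $n\ge n_0$, every operator with numerical range in
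$\ol\Omega_n$ is similar, through a similarity of condition number at most
$\kappa_n$, to an operator having $\ol\Omega_n$ as a complete spectral set, and
$\kappa_n$ cannot be lowered.
\end{remarks}

\end{document}
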